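\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{nonumlemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\mm{\mathfrak m}
\def\fa{\mathfrak a}
\def\fq{\mathfrak q}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Growth of Unit Signature Rank Deficiencies]
{Growth of Unit Signature Rank Deficiencies in Cyclotomic Fields}
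\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta(m)$ be the amount by which the signature rank of the units of
$\QQ(\zeta_m)^+$ falls short of $\phi(m)/2$. We prove that $\delta(m)$ grows faster
than any power of the number of primes dividing $m$, whatever those primes are.
As a consequence, the deficiency is bounded in a tower of cyclotomic fields if and only if
only finitely many primes ramify in the tower. We also prove that
$\delta(m) \ge (\log m)^{(1-\epsilon)\log\log\log m}$ for almost all $m$, and that
$\delta(m) > m/(12 \log m)$ for infinitely many $m$. All of the results are unconditional.
\end{abstract}

\subjclass[2020]{11R18 (primary), 11R27, 11R29 (secondary)}

\maketitle

\section{Introduction}

Let $m \ge 3$ be odd or divisible by 4, and let $\QQ(\zeta_m)^+$ be the real subfield
of the $m$-th cyclotomic field. The signs of a unit of this field at its $\phi(m)/2$
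real places form a vector over $\FF_2$, and these vectors fill out a subspace whose
dimension is the {\it unit signature rank}. The codimension $\delta(m)$ of this subspace is the
{\it deficiency}. Equivalently, $2^{\delta(m)}$ is the number of totally positive units
modulo squares, and is the ratio of the strict class number to the class number.

Dummit, Dummit and Kisilevsky \cite{D-D-K} proved that $\delta(m)$ stays bounded in the
`vertical' direction, where $m$ is multiplied by powers of finitely many odd primes. They
reported computations suggesting that $\delta(m)$ is always close to 0, but they also showed
that it is unbounded if infinitely many cyclic cubic fields have totally positive fundamental
units. This led them to suggest that $\delta(m)$ can increase without bound in the
`horizontal' direction, where $m$ acquires more and more prime factors. The hypothesis on cubic
fields was later proved by Breen, Varma and Voight with Elkies \cite{B-V-V}, and Dummit and
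Kisilevsky also proved unboundedness unconditionally (\cite{D-K1}, \cite{D-K2}).
The examples in \cite{D-D-K} and \cite{D-K1} are composites of specially chosen cubic or
quadratic fields. They leave open what happens for an arbitrary conductor with many prime factors,
and how large $\delta(m)$ is for a typical $m$.

In this paper we show that horizontal growth always occurs. If $m$ has $t$ distinct
prime factors and $t$ is large, then, with no condition on the primes,
\begin{equation*}
\delta(m) \ge t^{\sqrt t /6}
\end{equation*}
(Theorem \ref{thm:all}), and if 4 divides $m$ then $\delta(m) \ge 2^{t-3}$.
Together with an extension of the vertical result to the prime 2, this determines exactly
which towers of cyclotomic fields have bounded deficiency: those in which only finitely many primes
ramify (Theorem \ref{thm:towers}). We then show that
\begin{equation*}
\delta(m) \ge (\log m)^{(1 - \epsilon) \log\log\log m}
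\end{equation*}
for all $m$ outside a set of density zero (Theorem \ref{thm:almost}), so the small deficiencies
seen in computations are not typical. Along the way we find explicit conductors for which the
deficiency is within a logarithmic factor of the degree of the field (Corollary \ref{cor:even}).
All these lower bounds concern the full unit group, so they hold for the circular units as well.

Lower bounds for the class groups of real cyclotomic fields in terms of $t$ have long been known
(see Cornell and Rosen \cite{C-R}). They do not bound $\delta(m)$, which depends on the
quotient of two class numbers. For odd $m$ we argue instead that a small deficiency would force
a certain module attached to the Galois group over $\QQ$ of a Hilbert class field to come close to
splitting, and that this module has too few relations to do so.

\section{Signatures and Norms} \label{sec:norms}

For a totally real field $F$, let $E_F$ be its unit group and let $V_F$ be the $\FF_2$-vector
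space with one coordinate for each real place of $F$. The signature $\sgn(\alpha) \in V_F$ of
$\alpha \in F^*$ has coordinate 1 at the places where $\alpha$ is negative and 0 elsewhere.
Following \cite{D-D-K}, put
\begin{equation*}
\delta(F) = [F:\QQ] - \dim \sgn (E_F),
\end{equation*}
so that $\delta(m) = \delta(\QQ(\zeta_m)^+)$. All dimensions are over $\FF_2$. We write $\omega(m)$
for the number of distinct primes dividing $m$, and $A(k)$ for the Sylow 2-subgroup of the class
group of a number field $k$.

Any restriction on the norms of units to a subfield gives information on the deficiency:

\begin{proposition} \label{prop:norms}
Suppose $K/F$ is an extension of totally real number fields and $W$ is a subgroup of $E_F$ containing
$N_{K/F} E_K$. Then $\delta(K) \ge [F:\QQ] - \dim \sgn(W)$.
\end{proposition}

\begin{proof}
Adding the coordinates that lie over each real place of $F$ defines a surjection $V_K \to V_F$ which
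takes $\sgn(\alpha)$ to $\sgn(N_{K/F} \alpha)$. It induces a surjection from $V_K/\sgn(E_K)$ to $V_F/\sgn(W)$.
\end{proof}

The case $W = E_F$ is the inequality $\delta(K) \ge \delta(F)$ of Edgar, Mollin and Peterson
\cite[Theorem 2.1]{EMP}, which we use without further comment. Smaller groups $W$ come from
ramified primes, as in genus theory. For an odd prime $q$, let
\begin{equation*}
\res_q : E_F/E_F^2 \longrightarrow \prod_{\fq \mid q} \{ \pm 1 \}
\end{equation*}
be the map given by the quadratic residue symbols at the primes of $F$ above $q$.

\begin{corollary} \label{cor:tame}
Suppose $n \ge 3$ is odd, $F$ is a subfield of $\QQ(\zeta_n)^+$, and $q$ is a prime not dividing $2n$.
Then $\delta(nq) \ge \rank (\res_q)$.
\end{corollary}

\begin{proof}
Each $\fq$ above $q$ has ramification index $q - 1$ in $\QQ(\zeta_{nq})^+/F$. Since this is even,
the norm of a unit is a square modulo $\fq$. We may therefore take $W$ to be the group of units in the kernel
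of $\res_q$, and then $\dim \sgn(W) \le \dim W/E_F^2 = [F:\QQ] - \rank(\res_q)$.
\end{proof}

\begin{remark}
Two odd primes already suffice to make the deficiency large. Take primes $p \equiv 1 \pmod{2^{k+1}}$ and
$q \equiv -1 \pmod{4p}$, and let $F$ be the subfield of $\QQ(\zeta_p)^+$ of degree $2^k$. If the kernel of
$\res_q$ were nontrivial, it would contain a nontrivial class $u$ fixed by the cyclic 2-group $\Gal(F/\QQ)$.
Then $F(\sqrt u)$ would be abelian over $\QQ$, and its inertia field at $p$ would be a quadratic field
ramified at no odd prime. As $u$ is a unit and 2 is unramified in $F$, this forces $u = -1$. But $q$ splits completely in $F$ and
$-1$ is not a square modulo $q$. Hence $\delta(pq) \ge 2^k$. By Linnik's theorem on the least prime in a progression,
there is therefore a constant $c > 0$ with $\delta(pq) \ge (pq)^c$ for infinitely many pairs $p, q$.
\end{remark}

\section{Deficiencies for Conductors Divisible by 4}

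Corollary \ref{cor:tame} gives nothing if all the units of $F$ happen to be squares modulo $q$. At the
prime 2 this difficulty can be avoided, because the product formula for Hilbert symbols ties the 2-adic behavior of
units to their signs. This use of the product formula is the one behind the theorem of Armitage and Fr\"ohlich
(\cite{A-F}; see also \cite{D-V}).

\begin{theorem} \label{thm:even}
Suppose $m = 2^a n$ with $a \ge 2$ and $n \ge 3$ odd. Let $f$ be the order of $2$ in $(\ZZ/n\ZZ)^*/\{\pm 1\}$ and
let $g = \phi(n)/(2f)$. Then $\delta(m) \ge g/2$, and $\delta(m) \ge g$ if $f$ is even.
\end{theorem}

\begin{proof}
Let $F = \QQ(\zeta_n)^+$. It has $g$ places $v$ above 2, and each $F_v$ is unramified of degree $f$ over $\QQ_2$.
Put $\theta = (\zeta_n - \zeta_n^{-1})^2$ and $K = F(\sqrt{-\theta}) = \QQ(\zeta_{4n})^+$. If $u \in N_{K/F} E_K$, then
the Hilbert symbol $(u, -\theta)_v$ is trivial. So is $(u,\theta)_v$ for $v \mid 2$, since
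$F(\sqrt\theta) = \QQ(\zeta_n)$ is unramified above 2. Proposition \ref{prop:norms} therefore applies to
\begin{equation*}
W = \{ u \in E_F : (u,-1)_v = 1 \text{ for every } v \mid 2 \} .
\end{equation*}

Fix $v \mid 2$ and let $U_v$ be the unit group of $F_v$, so that $\dim U_v/U_v^2 = f+1$. Since $F_v(\sqrt{-1})/F_v$ is
ramified, the subspace $Y_v$ of $U_v/U_v^2$ orthogonal to $-1$ has dimension $f$. The class whose square root generates
the unramified quadratic extension of $F_v$ is orthogonal to all units, so it lies in the radical of the Hilbert symbol on $Y_v$.
If $f$ is even then $(-1,-1)_v = (-1)^f = 1$, and $-1$ is a second, independent, element of this radical. Hence the
Hilbert symbol on $Y_v$ has rank at most $f - \kappa$, where $\kappa = 1$ for $f$ odd and $\kappa = 2$ for $f$ even.

The Hilbert symbol of two units is trivial at every odd prime, so for $u, u' \in W$ the product formula reads
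\begin{equation} \label{eq:product}
(-1)^{\sgn(u) \cdot \sgn(u')} = \prod_{v \mid 2} (u,u')_v .
\end{equation}
It follows that the dot product has rank at most $g(f - \kappa)$ on $\sgn(W)$. The dot product is nondegenerate on $V_F$, so if
$\sgn(W)$ has codimension $k$, then its radical has dimension at most $k$ and the rank is at least $fg - 2k$.
Thus $k \ge \kappa g/2$, and $\delta(m) \ge \delta(K) \ge k$.
\end{proof}

\begin{corollary} \label{cor:even}
\leavevmode
\begin{enumerate}
\item[(a)] If $4$ divides $m$ and $\omega(m) \ge 2$, then $\delta(m) \ge 2^{\omega(m) - 3}$.
\item[(b)] If $m = 4(2^k + 1)$ with $k \ge 2$ even, then $\delta(m) \ge \phi(m)/(4k)$. In particular,
$\delta(m) > m/(12 \log m)$ for infinitely many $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
The group $(\ZZ/n\ZZ)^*/\{\pm 1\}$ has 2-rank at least $\omega(m) - 2$, and $g$ is the order of its quotient by a cyclic
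subgroup of order $f$. So $g \ge 2^{\omega(m) - 3}$, and $g \ge 2^{\omega(m) - 2}$ if $f$ is odd. This gives (a).

For $n = 2^k+1$ we have $f = k$ and $\phi(n) = \phi(m)/2$, which gives the first inequality in (b). If $k$ is a power of 2, then
every prime factor of $n$ exceeds $2k$, so there are $o(k)$ of them and $\phi(n) \sim n$ as $k \to \infty$. Then $\phi(m)/(4k)$ is
asymptotic to $(m \log 2)/(8 \log m)$, and $(\log 2)/8 > 1/12$.
\end{proof}

For example, the real cyclotomic field of conductor $4 \cdot 65537$ has degree $65536$ and deficiency at least $2048$.

\section{Modules over Elementary Abelian 2-Groups}

For odd conductors the proof of Theorem \ref{thm:even} is not available. This section contains the algebraic result that
replaces it. The proof is a dimension count in the spirit of the Golod--Shafarevich inequality.

Let $R = \FF_2[x_1, \dots, x_s]/(x_1^2, \dots, x_s^2)$, the group ring of $(\ZZ/2\ZZ)^s$, and let $\mm$ be its maximal ideal.
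The monomials $x_U = \prod_{u \in U} x_u$, for $U \subseteq \{1, \dots, s\}$, are a basis of $R$. Put
\begin{equation*}
b_j = \binom{s}{j} \quad \text{and} \quad B_j = b_0 + \dots + b_j = \dim R/\mm^{j+1} .
\end{equation*}
The following lemma combines passage to initial terms with Sperner's classical double count.

\begin{nonumlemma}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $M$ is a submodule of $R^a$, and let $h_j$ be the dimension of its image in $R^a/\mm^{j+1}R^a$. Then
$h_j/B_j$ is nondecreasing for $0 \le j \le s$.
\item[(b)] Suppose $0 \le j < s$, and $\fa \subseteq \mm^j$ and $\fa' \subseteq \mm^{j+1}$ are ideals with $\mm \fa \subseteq \fa'$. Then
\begin{equation*}
\frac{\dim \mm^{j+1}/\fa'}{b_{j+1}} \le \frac{\dim \mm^{j}/\fa}{b_{j}} .
\end{equation*}
\end{enumerate}
\end{nonumlemma}

\begin{proof}
Let $v_1, \dots, v_a$ be the standard basis of $R^a$. Order the terms $x_U v_l$ first by their degree $|U|$, then by $\sum_{u \in U} 2^u$,
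and then by $l$. The {\it initial term} of a nonzero element is the least term occurring in it. If $w$ has initial term $x_U v_l$ and
$u \notin U$, then $x_u w$ has initial term $x_u x_U v_l$.

For (a), let $n_i$ be the number of terms of degree $i$ that are initial terms of elements of $M$, so that $h_j = n_0 + \dots + n_j$.
Each such term has $s - i$ multiples of degree $i+1$, all again initial, and a term of degree $i+1$ has $i+1$ divisors of degree $i$.
So $(s-i) n_i \le (i+1) n_{i+1}$, that is, $n_i/b_i \le n_{i+1}/b_{i+1}$. As $h_j/B_j$ is the average of the ratios $n_i/b_i$ for
$i \le j$ with weights $b_i$, it is nondecreasing too.

For (b), $e = \dim \mm^j/\fa$ is the number of monomials of degree at least $j$ that are not initial for $\fa$, and
$e' = \dim \mm^{j+1}/\fa'$ is the number of monomials of degree at least $j+1$ that are not initial for $\fa'$. Deleting any variable from
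a monomial of the second kind gives one of the first kind. A monomial of the second kind has at least $j+1$ variables, and one of the
first kind arises in at most $s - j$ ways. So $(j+1) e' \le (s-j) e$, which is (b).
\end{proof}

\begin{proposition} \label{prop:modules}
Suppose $s$ is sufficiently large and let $k = \lfloor \sqrt s / 3 \rfloor$. Let $\cB$ be an $R$-module having a finite presentation with
at most $2s + 3$ relations, let $\pi : \cB \to R$ be a homomorphism with image in $\mm$, and let $Q$ be a submodule of $\cB$.
If the kernel and the cokernel of $\pi|_Q : Q \to R$ both have dimension at most $D$, then $D > \binom{s}{k}$.
\end{proposition}

\begin{proof}
Suppose $D \le b_k$. A relation with a unit coefficient can be used to eliminate a generator, so we may write $\cB = R^a/N$ where
$N$ is generated by at most $2s+3$ elements of $\mm R^a$. Let $M \supseteq N$ be the preimage of $Q$ in $R^a$, and let $h_j$ be as in the lemma. Put
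\begin{equation*}
Q_j = Q \cap \mm^{j+1} \cB, \qquad \fa_j = \pi(Q_j) \subseteq \mm^{j+2}, \qquad e_j = \dim \mm^{j+2}/\fa_j .
\end{equation*}
For $j \ge 1$ the image of $N$ in $R^a/\mm^{j+1}R^a$ is killed by $\mm^j$, so it has dimension at most $(2s+3)B_{j-1}$. Hence
\begin{equation*}
\dim Q/Q_j \le h_j \le \dim Q/Q_j + (2s+3) B_{j-1} .
\end{equation*}
The kernel and the cokernel of the map $Q/Q_j \to R/\fa_j$ have dimension at most $D$, and $\dim R/\fa_j = B_{j+1} + e_j$. Therefore
\begin{equation} \label{eq:h}
B_{j+1} + e_j - D \ \le \ h_j \ \le \ B_{j+1} + e_j + D + (2s+3) B_{j-1} .
\end{equation}

We compare $j = k$ with $j = 2k$. By \eqref{eq:h}, $h_k \ge b_{k+1} + e_k$. Part (a) of the lemma gives $h_{2k} \ge (B_{2k}/B_k) h_k$.
Since $\mm \fa_j \subseteq \fa_{j+1}$, part (b) gives $e_{2k} \le (b_{2k+2}/b_{k+2}) e_k$. So \eqref{eq:h} for $j = 2k$ implies
\begin{equation} \label{eq:compare}
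\frac{B_{2k}}{B_k} (b_{k+1} + e_k) \ \le \ B_{2k+1} + \frac{b_{2k+2}}{b_{k+2}} e_k + b_k + (2s+3) B_{2k-1} .
\end{equation}
As $s \to \infty$ we have $b_{j-1}/b_j \sim j/s$ and $B_j \sim b_j$, uniformly for $1 \le j \le 2k+2$. The coefficient of $e_k$ on the right of
\eqref{eq:compare} is then asymptotic to one quarter of its coefficient on the left, so for large $s$ the inequality remains true when both terms
in $e_k$ are deleted. After this deletion and division by $b_{2k}$, the left side is asymptotic to $s/k \sim 3 \sqrt s$, while the right side is
asymptotic to $s/(2k) + 4k \sim \frac{17}{6} \sqrt s$. This is a contradiction.
\end{proof}

\section{The Deficiency of $\QQ(\zeta_m)^+$ for General $m$}

Suppose now that $m$ is odd and $t = \omega(m) \ge 2$. Let $L$ be the largest subfield of $\QQ(\zeta_m)$ of 2-power degree and let $K$ be its
maximal real subfield. Put $G = \Gal(L/\QQ)$ and $G^+ = \Gal(K/\QQ) = G/J$, where $J$ is generated by complex conjugation $c$.
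The group $G$ is the direct product of the $t$ cyclic inertia groups at the primes dividing $m$, and $c$ has a nontrivial component in each factor.
So $c$ lies in none of these inertia groups, and $L/K$ is unramified at all finite primes. Write $A = A(L)$ and $\delta = \delta(K) \le \delta(m)$.

The deficiency controls the Tate cohomology of $J$ acting on $A$:

\begin{proposition} \label{prop:tate}
With notation as above, $\dim \widehat H^0(J,A) = \dim \widehat H^1(J,A) \le \delta$.
\end{proposition}

\begin{proof}
The two groups have the same order since $J$ is cyclic and $A$ is finite. Let $H$ be the Hilbert 2-class field of $L$. The commutator subgroup
of $\Gal(H/K)$ is $(1-c)A$. Since $L/K$ is unramified at finite primes, the fixed field of this subgroup is the strict Hilbert 2-class field of $K$,
which has degree $2^\delta |A(K)|$ over $K$. Hence
\begin{equation*}
|A^J| = |A/(1-c)A| = 2^{\delta - 1} |A(K)| .
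\end{equation*}
For a CM field $L$, the norm $A \to A(K)$ is surjective and the natural map $A(K) \to A$ has kernel of order at most 2
(\cite[Theorems 10.1 and 10.3]{W}). Their composite is $1 + c$, so $|(1+c)A| \ge |A(K)|/2$, and
$\widehat H^0(J,A) = A^J/(1+c)A$ has order at most $2^\delta$.
\end{proof}

Let $\Gamma = \Gal(H/\QQ)$, an extension of $G$ by $A$, and fix a complex conjugation $\tilde c \in \Gamma$. Write $I_X$ for the augmentation ideal
of the integral group ring of a group $X$. Taking $A$-homology of $0 \to I_\Gamma \to \ZZ[\Gamma] \to \ZZ \to 0$ gives the standard exact sequence of $G$-modules
\begin{equation*}
0 \longrightarrow A \longrightarrow \ZZ[G] \otimes_{\ZZ[\Gamma]} I_\Gamma \longrightarrow I_G \longrightarrow 0 .
\end{equation*}
Since $\tilde c^{\,2} = 1$, the element $1 \otimes (\tilde c - 1)$ is killed by $1 + c$. Its image $c - 1$ in $I_G$ has annihilator exactly $(1+c)\ZZ[G]$.
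So the submodule it generates maps isomorphically onto $(c-1)\ZZ[G]$, the kernel of $I_G \to I_{G^+}$. If $\cA$ denotes the quotient by this submodule, we obtain an exact sequence
\begin{equation} \label{eq:sequence}
0 \longrightarrow A \longrightarrow \cA \longrightarrow I_{G^+} \longrightarrow 0 .
\end{equation}

Let $\Phi$ be the subgroup of squares in $G^+$. Then $G^+/\Phi \simeq (\ZZ/2\ZZ)^s$ with $s = t$ or $s = t-1$. Put
\begin{equation*}
R = \FF_2[G^+/\Phi] \quad \text{and} \quad \cB = R \otimes_{\ZZ[G]} \cA .
\end{equation*}
The map $\cA \to I_{G^+}$ induces a homomorphism $\pi : \cB \to R$ with image $\mm$. The next proposition supplies the hypotheses of Proposition \ref{prop:modules}.

\begin{proposition} \label{prop:arithmetic}
\leavevmode
\begin{enumerate}
\item[(a)] The $R$-module $\cB$ has a presentation with $t$ generators and $2t+1$ relations.
\item[(b)] There is a submodule $Q$ of $\cB$ for which the kernel and the cokernel of $\pi|_Q : Q \to R$ have dimension at most $(t+1)(\delta+1)$.
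\end{enumerate}
\end{proposition}

\begin{proof}
(a) The Galois group of the maximal pro-2 extension of $\QQ$ unramified at the finite primes not dividing $m$ has a presentation as a pro-2 group with
$t$ generators and $t$ relations (Koch \cite[\S 11.4]{K}). An inertia group at a prime $p \mid m$ is tame, hence topologically generated by one element $\tau_p$.
Add the $t$ relations $\tau_p^{e_p} = 1$, where $e_p$ is the ramification index of $p$ in $L$. The result is the Galois group $\widetilde \Gamma$ over $\QQ$ of the maximal
unramified pro-2 extension of $L$. So $\widetilde\Gamma$ is the quotient of a free pro-2 group $\mathcal F$ of rank $t$ by relators $w_1, \dots, w_{2t}$.
Let $w_0 \in \mathcal F$ map to $\tilde c \in \Gamma$.

For any finite $R$-module $M$, the definition of $\cB$ identifies $\Hom_R(\cB, M)$ with the group of crossed homomorphisms $\Gamma \to M$ that vanish at $\tilde c$.
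A continuous crossed homomorphism $\widetilde\Gamma \to M$ is a homomorphism on the subgroup fixing $L$, so it kills the commutator subgroup of that subgroup and
factors through $\Gamma$. Hence $\Hom_R(\cB,M)$ is the group of continuous crossed homomorphisms $\mathcal F \to M$ vanishing at $w_0, \dots, w_{2t}$.
A crossed homomorphism on $\mathcal F$ takes arbitrary values at the $t$ generators, and its value at $w_i$ is an $R$-linear combination of these with coefficients
independent of $M$. These $2t+1$ linear combinations present $\cB$.

(b) Let $P = \widehat H^0(J, \cA) = \cA^J/(1+c)\cA$, a module over $\FF_2[G^+]$. The group $J$ acts trivially on the torsion-free module $I_{G^+}$, so
$\widehat H^0(J, I_{G^+}) = I_{G^+}/2I_{G^+}$ is the augmentation ideal of $\FF_2[G^+]$. From \eqref{eq:sequence} we get the exact sequence
\begin{equation*}
\widehat H^0(J,A) \longrightarrow P \longrightarrow I_{G^+}/2I_{G^+} \longrightarrow \widehat H^1(J,A) .
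\end{equation*}
By Proposition \ref{prop:tate}, the resulting map $P \to \FF_2[G^+]$ has kernel $Z$ of dimension at most $\delta$ and cokernel $C$ of dimension at most $\delta + 1$.
Let $Y$ be its image. Taking $\Phi$-coinvariants gives exact sequences
\begin{equation*}
Z_\Phi \to P_\Phi \to Y_\Phi \to 0 \qquad \text{and} \qquad H_1(\Phi, C) \to Y_\Phi \to R \to C_\Phi \to 0 .
\end{equation*}
Every composition factor of $C$ is $\FF_2$, and $\dim H_1(\Phi, \FF_2) \le t$, so $\dim H_1(\Phi,C) \le t(\delta+1)$. The kernel and the cokernel of $P_\Phi \to R$
therefore have dimension at most $(t+1)(\delta+1)$.

Finally, $1 + c$ acts as 0 on $\cB$ and $\Phi$ acts trivially, so the natural map $\cA^J \to \cB$ induces a homomorphism $P_\Phi \to \cB$. Its composite with $\pi$ is the map
$P_\Phi \to R$ just considered. Its image $Q$ has the required properties.
\end{proof}

\begin{theorem} \label{thm:all}
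There is an absolute constant $t_0$ such that
\begin{equation*}
\delta(m) \ge t^{\sqrt t/6}
\end{equation*}
for every $m$, odd or divisible by $4$, having $t \ge t_0$ distinct prime factors.
\end{theorem}

\begin{proof}
If 4 divides $m$ this follows from Corollary \ref{cor:even}(a). If $m$ is odd, then $2t + 1 \le 2s+3$, so for large $t$ Propositions \ref{prop:modules} and \ref{prop:arithmetic} give
\begin{equation*}
(t+1)(\delta(m) + 1) > \binom{s}{k} \ge (s/k)^k \ge (2 \sqrt t\,)^{\sqrt t/3 - 2} = \frac{2^{\sqrt t/3}}{4t} \, t^{\sqrt t/6},
\end{equation*}
where $k = \lfloor \sqrt s/3 \rfloor$. Since $2^{\sqrt t/3}$ grows faster than any power of $t$, the theorem follows.
\end{proof}

\section{Deficiencies in Towers of Cyclotomic Fields}

We can now decide the question of boundedness for every tower. When the power of 2 dividing the conductors is bounded, the sufficiency in the following theorem is \cite[Theorem 2]{D-D-K}.

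\begin{theorem} \label{thm:towers}
Suppose $m_1 \mid m_2 \mid m_3 \mid \cdots$. Then the nondecreasing sequence $\delta(m_i)$ is bounded if and only if only finitely many primes divide the integers $m_i$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{thm:all}. For the converse, note that the strict class group of $\QQ(\zeta_m)^+$ contains $(\ZZ/2\ZZ)^{\delta(m)}$, and has a subgroup of index
at most 2 that is a quotient of the class group of $\QQ(\zeta_m)$. So it suffices to bound the rank of $A(\QQ(\zeta_{2^a n}))$ for all $a \ge 2$ and all $n$ whose set of prime
factors is a fixed nonempty finite set of odd primes.

Write $k_n = \QQ(\zeta_{4n})$. By Friedman's theorem \cite{F}, the order of $A(k_n)$ is bounded for these $n$. Choose $n_0$ for which it is maximal. For a multiple $n$ of $n_0$ the group
$\Delta = \Gal(k_n/k_{n_0})$ has odd order, so $A(k_{n_0}) \simeq A(k_n)^\Delta$, and by maximality $\Delta$ acts trivially on $A(k_n)$. The number of primes above 2 in $k_n$ is also bounded.
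Replacing $n_0$ by a multiple, we may assume $\Delta$ fixes each of them.

Let $k' = k_n(\zeta_{2^a})$, let $C$ be the cyclic 2-group $\Gal(k'/k_n)$, and identify $\Delta$ with the Galois group of $k'$ over $k_{n_0}(\zeta_{2^a})$. Let $X$ be the Galois group of
the largest abelian extension of $k_n$ inside the Hilbert 2-class field of $k'$. The kernel of $X \to C$ is the group of coinvariants $A(k')_C$, and the quotient of $X$ by the inertia
groups above 2 is $A(k_n)$. Each of these inertia groups is stable under $\Delta$ and embeds in $C$, so $\Delta$ acts trivially on it. Having odd order, $\Delta$ then acts trivially on $X$,
hence on $A(k')_C$. The $\Delta$-stable complement of $A(k')^\Delta$ in $A(k')$ thus has trivial $C$-coinvariants, and vanishes by Nakayama's lemma.

It follows that $A(k') \simeq A(k_{n_0}(\zeta_{2^a}))$. The $\mu$-invariant of the cyclotomic $\ZZ_2$-extension of the abelian field $k_{n_0}$ is 0 by Ferrero and Washington \cite{F-W},
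so the rank of this group is bounded independent of $a$ (\cite[Proposition 13.23]{W}). Every conductor under consideration divides one of those just treated, so the proof is complete.
\end{proof}

\section{The Deficiency for Almost All $m$}

A typical $m$ has about $\log\log m$ prime factors, and for such $m$ the bound in Theorem \ref{thm:all} is smaller than $\log m$. Much more can be obtained by applying Corollary \ref{cor:tame}
to a subfield of odd degree whose Galois group is large but has small exponent. For this we need to know that $\res_q$ has large rank for most primes $q$.

\begin{proposition} \label{prop:residues}
Suppose $F$ is a subfield of $\QQ(\zeta_n)^+$ whose Galois group $\Delta$ has odd order and exponent $\lambda$. Call a prime $q \nmid 2n$ \emph{bad} if $\rank(\res_q) < |\Delta|/(2\lambda)$.
Then for $x \ge 3$ and $T \ge 2$,
\begin{equation*}
\sum_{\substack{x^{1/T} < q \le x \\ q \textup{ bad}}} \frac1q \ \ll \ \lambda T \Big( \frac{1}{|\Delta|} \sum_{\chi} \frac{1}{\ord(\chi)^2} + \frac{\log 4n}{\log x} \Big),
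\end{equation*}
where $\chi$ runs over the characters $\Delta \to \overline{\FF}_2^{\,*}$ and the implied constant is absolute.
\end{proposition}

\begin{proof}
Since $|\Delta|$ is odd, Dirichlet's unit theorem shows that $E_F/E_F^2 \simeq \FF_2[\Delta]$. This is a direct sum of pairwise nonisomorphic simple modules $M_\chi$, one for each
conjugacy class of characters over $\FF_2$. The dimension of $M_\chi$ is the number of conjugates of $\chi$, and $|M_\chi| = |\FF_2(\chi)| > \ord(\chi)$.

Let $F_\chi$ be the fixed field of the kernel of $\chi$. Since $[F:F_\chi]$ is odd, taking norms identifies $M_\chi$ with a group of square classes of units of $F_\chi$. Let $L_\chi$ be the field
obtained by adjoining their square roots to $F_\chi$. Its degree $d_\chi$ over $\QQ$ exceeds $\ord(\chi)^2$. Each quadratic extension of $F_\chi$ inside $L_\chi$ has relative discriminant dividing 4,
so by the conductor-discriminant formula the discriminant of $L_\chi$ is at most $(4n)^{d_\chi}$ in absolute value.

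Suppose $q$ splits completely in $F_\chi$ but not in $L_\chi$. Then some unit in $M_\chi$ is a nonsquare modulo a prime of $F_\chi$ above $q$, and it remains a nonsquare modulo the primes of $F$
over that prime because $[F:F_\chi]$ is odd. The kernel of $\res_q$ is a submodule, so it is the sum of some of the simple summands, and $M_\chi$ is not one of them.
The Frobenius of $q$ in $\Delta$ has order at most $\lambda$, so $q$ splits completely in $F_\chi$ for at least $|\Delta|/\lambda$ characters. Hence
\begin{equation*}
\rank(\res_q) \ge |\Delta|/\lambda - \# \{ \chi : q \text{ splits completely in } L_\chi \} ,
\end{equation*}
and a bad prime splits completely in $L_\chi$ for more than $|\Delta|/(2\lambda)$ characters $\chi$.

For any number field $k$ of discriminant $D_k$ and any $1 < \sigma \le 2$, the Hadamard factorization of the Dedekind zeta function gives Stark's inequality (see \cite{S})
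\begin{equation*}
- \frac{\zeta_k'(\sigma)}{\zeta_k(\sigma)} \le \frac{1}{\sigma - 1} + 1 + \frac12 \log |D_k| .
\end{equation*}
Take $k = L_\chi$ and $\sigma = 1 + 1/\log x$. A completely split prime $q$ with $x^{1/T} < q \le x$ contributes at least $d_\chi q^{-\sigma} \log q \ge d_\chi (\log x)/(e T q)$ to the left side.
So the sum of the reciprocals of these primes is
\begin{equation*}
\ll T \Big( \frac{1}{\ord(\chi)^2} + \frac{\log 4n}{\log x} \Big) .
\end{equation*}
Summing over $\chi$ and dividing by $|\Delta|/(2\lambda)$ proves the proposition.
\end{proof}

\begin{theorem} \label{thm:almost}
Let $\epsilon > 0$. For all but $o(x)$ of the integers $m \le x$,
\begin{equation*}
\delta(m) \ge (\log m)^{(1 - \epsilon) \log\log\log m} .
\end{equation*}
\end{theorem}

\begin{proof}
We use several times the standard estimate (\cite[Theorem 01]{H-T})
\begin{equation} \label{eq:mult}
\sum_{m \le X} f(m) \ll X \exp \Big( \sum_{p \le X} \frac{f(p) - 1}{p} \Big),
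\end{equation}
which holds uniformly for multiplicative functions $f$ with values in $[0,1]$. Assume $\epsilon < 1$ and put
\begin{equation*}
\eta = \epsilon/3, \qquad T = \log\log x, \qquad y = T^{1-\eta}, \qquad z = \exp \big( (\log x)^{1 - \eta} \big) .
\end{equation*}
Throughout, $\ell$ runs over the odd primes up to $y$. Their product $\lambda$ is at most $4^y = (\log x)^{o(1)}$. Let $n(m)$ be the product of the odd primes $p \le z$ dividing $m$.
If $n$ is a product of distinct odd primes up to $z$, let $r_\ell(n)$ be the number of them that are congruent to 1 modulo $\ell$, and call $n$ {\it typical} if
\begin{equation*}
n \le z^T \quad \text{and} \quad r_\ell(n) \ge (1 - 2\eta) T/\ell \ \text{ for every } \ell .
\end{equation*}

We first show that $n(m)$ is typical for almost all $m \le x$. The mean value of $\log n(m)$ is $O(\log z)$, so the first condition fails for $O(x/T)$ integers.
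Let $\mu_\ell$ be the sum of $1/p$ over the primes $p \le z$ with $p \equiv 1 \pmod \ell$. The Siegel--Walfisz theorem, applied to the primes $p > e^y$, gives
$\mu_\ell \ge (1 - \eta - o(1))T/\ell$ uniformly in $\ell$. Put $u = 1 - \eta$. By \eqref{eq:mult} with $f(m) = u^{r_\ell(n(m))}$, the number of $m \le x$ with $r_\ell(n(m)) \le u \mu_\ell$ is
\begin{equation*}
\ll x \exp \big( -(1 - u + u \log u) \mu_\ell \big) .
\end{equation*}
Here $1 - u + u \log u > 0$ and $\mu_\ell \gg T^\eta$, so the sum of these bounds over $\ell$ is $o(x)$. Since $u \mu_\ell \ge (1-2\eta)T/\ell$ for large $x$, the claim follows.

For typical $n$, let $F$ be the subfield of $\QQ(\zeta_n)$ fixed by the $\lambda$-th powers in $(\ZZ/n\ZZ)^*$. Its Galois group is $\Delta \simeq \prod_\ell (\ZZ/\ell\ZZ)^{r_\ell(n)}$, so $F$ is real.
By Mertens' estimate, for large $x$,
\begin{equation} \label{eq:size}
\log \frac{|\Delta|}{2\lambda} \ge (1 - 2\eta) T \sum_\ell \frac{\log \ell}{\ell} - O(y) \ge (1 - 3\eta) T \log T .
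\end{equation}
For large $x$ each $r_\ell(n)$ is at least 2, so the average of $\ord(\chi)^{-2}$ over the characters of $\Delta$ is at most $\prod_\ell (2/\ell^2)$. Proposition \ref{prop:residues} gives
\begin{equation} \label{eq:bad}
\sum_{\substack{x^{1/T} < q \le x \\ q \text{ bad}}} \frac1q \ \ll \ T \prod_\ell \frac{2}{\ell} + \frac{\lambda T^2}{(\log x)^{\eta}} = o(1),
\end{equation}
uniformly for typical $n$.

Let $\mathcal I$ be the interval $(x^{1/T}, x^{1/2}]$, which lies beyond $z$. By \eqref{eq:mult}, only $O(x/T)$ integers $m \le x$ have no prime factor in $\mathcal I$.
Now fix a typical $n$ and a prime $q \in \mathcal I$. If $n(m) = n$ and $q \mid m$, then $m/(nq)$ has no prime factor $p \le z$ with $p \nmid 2n$. Since $x/(nq) \ge z$, \eqref{eq:mult} bounds the
number of such $m \le x$ by $O\big(x/(q \phi(n) \log z)\big)$. Also
\begin{equation*}
\sum_{n \text{ typical}} \frac{1}{\phi(n)} \le \prod_{p \le z} \Big( 1 + \frac{1}{p-1} \Big) \ll \log z .
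\end{equation*}
By \eqref{eq:bad}, there are therefore $o(x)$ integers $m \le x$ for which $n(m)$ is typical and some prime factor of $m$ in $\mathcal I$ is bad for the corresponding field $F$.

So for almost all $m \le x$, the integer $n = n(m)$ is typical and $m$ has a prime factor $q \in \mathcal I$ that is not bad. Corollary \ref{cor:tame} gives
$\delta(m) \ge \delta(nq) \ge |\Delta|/(2\lambda)$, and \eqref{eq:size} completes the proof.
\end{proof}

\begin{remark}
Erd\H{o}s, Pomerance and Schmutz \cite{E-P-S} showed that for almost all $m$ the ratio of the order of $(\ZZ/m\ZZ)^*$ to its exponent is $(\log m)^{(1+o(1))\log\log\log m}$, and the choice
of $\Delta$ above is modeled on their result. For multiples of 4, Theorem \ref{thm:almost} also follows from their result and Theorem \ref{thm:even}.
\end{remark}

\section{Remarks on 2-adic Deficiencies and Remaining Questions}

Let $F$ be totally real of degree $d$. The 2-adic signature space of \cite[Section 4]{D-V} has dimension $d$, and the Hilbert symbols above 2 define a nondegenerate form on it.
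Let $\delta_2(F)$ be the codimension of the image of $E_F$ in this space. Equation \eqref{eq:product} holds for any two units of $F$, so the archimedean and 2-adic forms
pull back to the same form on $E_F$. As in the proof of Theorem \ref{thm:even}, its rank lies between $d - 2\delta(F)$ and $d - \delta(F)$, and also between
$d - 2\delta_2(F)$ and $d - \delta_2(F)$. Hence
\begin{equation*}
\delta(F)/2 \le \delta_2(F) \le 2 \delta(F)
\end{equation*}
(the upper bound $3\delta(F)$ appears in \cite{D-D-K}). So Theorem \ref{thm:towers} holds for 2-adic deficiencies, as does each of the lower bounds above after division by 2.

We have not proved matching upper bounds. In particular, our results do not decide whether $\delta(m)/\phi(m)$ tends to 0, which is the sense in which the unit signature rank could still
always be nearly maximal. Corollary \ref{cor:even} shows only that this ratio is not $o(1/\log m)$. We also do not know whether the exponential bound of Corollary \ref{cor:even}(a)
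extends to odd $m$. Finally, all of our lower bounds use at least two ramified primes, and they say nothing about $\delta(p)$ as $p$ varies over the primes.

\end{document}
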